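\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\providecommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Kelly's conjectures for even electorates]
{Kelly's conjectures on Condorcet winner probabilities for even electorates: all but finitely many cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 91B12; Secondary 60C05, 91B14}
\keywords{Weak Condorcet winner, Kelly's conjectures, impartial culture, even electorates, Bernoulli sums}

\begin{abstract}
Let $C(m,n)$ be the probability that, when $n$ voters rank $m$ labels independently and uniformly at random, some label is beaten by no other under majority rule.
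Kelly conjectured that $C(m,n)>C(m,n+2)$ and $C(m,n)>C(m+1,n)$ outside degenerate cases, and Kim and Shin recently proved this for odd $n$.
We prove both inequalities for even $n\ge4$, with gaps of optimal order, for all but finitely many pairs $(m,n)$.
There are no exceptions with $m=3$.
We also prove that the probability of a strict Condorcet winner, or of a winner by any prescribed supermajority, decreases strictly in $m\ge2$ for every $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

In the impartial culture model, $n$ voters cast independent ballots, each a uniformly random ranking of the labels $\{1,\ldots,m\}$.
A label $a$ \emph{beats} $b$ if more than half of the ballots put $a$ ahead of $b$.
A label that is beaten by no other is a weak Condorcet winner, or simply a \emph{winner}.
We write $K$ for the set of winners and put
\[
C(m,n)=\PP(K\ne\emptyset).
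\]

The set $K$ may be empty.
With the four ballots $abcd$, $bcda$, $cdab$, $dabc$, every label loses to its cyclic predecessor by three votes to one.
When $n$ is even, $K$ may also contain several labels, any two of which are then tied.

Kelly \cite{Kelly1974, Kelly1986} conjectured, for $m\ge3$, that $C(m,n)>C(m,n+2)$ if $n\ne2$, and that $C(m,n)>C(m+1,n)$ if $n=3$ or $n\ge5$.
Fishburn, Gehrlein, and Maskin \cite{FGM1979} settled some special cases.
Their result for even electorates is that $C(3,n)>C(3,n+2)$ for all large even $n$.
Kim and Shin \cite{KS2026} recently proved both conjectures for all odd $n$.
They start from an integral formula for $C(m,n)$ that depends on the uniqueness of the winner and fails for even $n$.
Caizergues et al.\ \cite{CDNPR2025} give asymptotic expansions, for fixed $m$, of the probability that a \emph{given} label is a strict or weak winner, and leave aside the case of overlapping events.
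For fixed $n$ and large $m$, see \cite{May1971, Sauermann2022, LQWX2026}; the older literature is surveyed in \cite{Gehrlein2006}.

Here we treat even electorates.
Since $C(2,n)=C(m,2)=1$, the ranges of $m$ and $n$ below are the natural ones.

\begin{theorem}\label{thm01}
There are absolute constants $c>0$ and $L$ such that, for every $m\ge3$ and every even $n\ge4$ with $m+n\ge L$,
\[
C(m,n)-C(m,n+2)\ge \frac{c}{n^{3/2}}\,C(m,n).
\]
\end{theorem}

\begin{theorem}\label{thm02}
There are absolute constants $c>0$ and $L$ such that, for every $m\ge2$ and every even $n\ge4$ with $m+n\ge L$,
\[
C(m,n)-C(m+1,n)\ge \frac{c}{m}\,C(m,n).
\]
\end{theorem}

No relation between $m$ and $n$ is assumed.
Together with \cite{KS2026}, these theorems show that \emph{both of Kelly's conjectures hold for all but finitely many pairs $(m,n)$}.
The order $n^{-3/2}$ is exact for each fixed $m$, by \eqref{eq:fixed} below.
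The order $1/m$ is also optimal: a factor of larger order would force superpolynomial decay in $m$, whereas $C(m,n)\ge m^{1-n}$.

We do not settle the conjectures completely.
We have no numerical value for $L$, and our arguments do not exclude exceptions with $m\ge4$ and $m+n<L$.
The next two results have no exceptional cases.

\begin{theorem}\label{thm03}
For every even $n\ge4$,
\[
C(3,n)>C(3,n+2)\qquad\text{and}\qquad C(3,n)>C(4,n).
\]
\end{theorem}

For $n/2<r\le n$, let $P_r(m,n)$ be the probability that some label is ahead of each rival on at least $r$ ballots.

\begin{theorem}\label{thm04}
For every $m\ge2$, every $n\ge2$, and every integer $r$ with $n/2<r\le n$,
\[
P_r(m,n)>P_r(m+1,n).
\]
\end{theorem}

For $r=\lfloor n/2\rfloor+1$, this is the probability of a strict Condorcet winner, which is the quantity defined in \cite{KS2026}.
Thus Theorem~\ref{thm04} removes the parity hypothesis from \cite[Theorem~1.2]{KS2026}, by a different proof.

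To prove Theorems~\ref{thm01} and~\ref{thm02}, we compare $C(m,n)$ with the expected number of winners.
Two integrations by parts give inequalities for the increments of this expectation that hold for all $m$ and all even $n$.
They use the log-odds coordinates of \cite{KS2026}, and the first one adapts the Stein equation argument of \cite[Section~4]{KS2026} to an off-center threshold.
We then show that, for large $m$, profiles with several winners have a negligible effect on the increments, uniformly in $n$.
The remaining values of $m$ are handled by letting $n\to\infty$.

Section~\ref{sec2} contains the estimates common to both arguments.
Theorem~\ref{thm02} is proved in Section~\ref{sec3}, Theorem~\ref{thm01} in Section~\ref{sec4}, and the last two theorems in Sections~\ref{sec5} and~\ref{sec6}.

\section{Preliminaries}\label{sec2}

Until the end of Section~\ref{sec5}, $n=2k$ is even.
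Unless stated otherwise, the constants $c,c_0,c_1,\ldots$ are positive and absolute, as are those implicit in $\lesssim$ and $O(\cdot)$.
The phrase ``$m$ is large'' means that $m$ exceeds an absolute constant, and $o(1)$ refers to $m\to\infty$, uniformly in $n$.
Integrals with no indicated domain are over the unit cube.

\subsection{Integral representation of the expected number of winners}
Given $\vec u\in(0,1)^N$, take independent Bernoulli variables $X_i$ with means $u_i$, and write
\[
S=\sum_{i=1}^N X_i,\qquad \mu=\sum_{i=1}^N u_i,\qquad \sigma^2=\sum_{i=1}^N u_i(1-u_i),\qquad W_N(\vec u)=\PP(S>N/2).
\]
The sequence $\PP(S=j)$ is log-concave \cite[Section~2.22]{HLP1952}.
The Berry--Esseen theorem, whose constant may be taken to be $1$ \cite{vB1972}, gives
\begin{equation}\label{eq:BE}
\sup_x\,\abs{\PP(S-\mu\le x\sigma)-\Phi(x)}\le 1/\sigma,
\end{equation}
where $\Phi$ is the standard normal distribution function.

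Following \cite{MB2002, Sauermann2022}, we generate $N$ ballots from independent uniform scores $u_i^a\in(0,1)$, with a lower score meaning a better rank.
Given the score vector $\vec u$ of a label, its rivals beat it independently, each with probability $W_N(\vec u)$.
Hence
\begin{equation}\label{eq:E}
E(m,N):=\EE\abs K=m\int(1-W_N)^{m-1}\,d\vec u.
\end{equation}
We have $C(m,N)\le E(m,N)$, with equality for odd $N$.

\subsection{Differentiation in log-odds coordinates}
Put $D_i=u_i(1-u_i)\partial_{u_i}$ and $D=\sum_iD_i$.
For any function $\phi$ of $X_1,\ldots,X_N$,
\begin{equation}\label{eq:score}
D_i\,\EE\phi=\EE[(X_i-u_i)\phi].
\end{equation}
Call a smooth positive function $f$ \emph{regular} if every $D_i\log f$ is bounded.
By \eqref{eq:score}, probabilities of nonempty events are regular, and so are sums, products, and quotients of regular functions.
If $f$ is a linear combination of bounded regular functions, integration of $\partial_{u_i}[u_i(1-u_i)f]$ gives
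\begin{equation}\label{eq:ibp}
\int\bigl(D_if+(1-2u_i)f\bigr)\,d\vec u=0.
\end{equation}

\subsection{Comparison of $E(m,n)$ and $E(m,n+2)$}

\begin{lemma}\label{lem01}
For every $m\ge2$ and every even $n\ge2$,
\[
E(m,n)-E(m,n+2)\ge\frac{E(m,n+2)-C(m,n+1)}{n+1}>0.
\]
\end{lemma}

\begin{proof}
Take $N=n+1=2k+1$, and set
\[
w=\PP(S\le k),\qquad \tau=\PP(S=k+1),\qquad \pi_i=\PP(X_i=1\mid S=k+1).
\]
We have $\PP(S-X_i\le k)=w+\tau\pi_i$.
Adding a Bernoulli variable of mean $1-v$ gives $1-W_{n+2}=w+\tau v$.
Thus, by \eqref{eq:E},
\begin{gather*}
\frac{E(m,n)}m=\int\frac1N\sum_i(w+\tau\pi_i)^{m-1}\,d\vec u,\qquad \frac{C(m,n+1)}m=\int w^{m-1}\,d\vec u,\\
\frac{E(m,n+2)}m=\int\!\!\int_0^1(w+\tau v)^{m-1}\,dv\,d\vec u.
\end{gather*}
The strict inequality in the lemma is now clear.
By the binomial theorem, the other inequality follows once we show, for $1\le j\le m-1$ and $F=\tau^jw^{m-1-j}$, that
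\begin{equation}\label{eq:goal}
\int F\sum_i\Bigl(\pi_i^j-\frac1{j+1}\Bigr)\,d\vec u\ge\frac1{j+1}\int F\,d\vec u.
\end{equation}

We have $\sum_i\pi_i=k+1$ and $D_iw=-u_i(1-u_i)\PP(S-X_i=k)=-\tau\pi_i(1-u_i)$.
From \eqref{eq:score},
\[
D_i\tau=\tau(\pi_i-u_i),\qquad D_i\pi_i=\pi_i(1-\pi_i),\qquad D\pi_i=0.
\]
Define probability weights $\omega_i=\pi_i(1-u_i)/\Lambda$, where $\Lambda=\sum_l\pi_l(1-u_l)$.
A bar denotes the mean with respect to these weights, and $\Cov_\omega$ the covariance.
Then $D\omega_i=\omega_i(\bar u-u_i)$.

The polynomial $\beta(z)=(1+z+\cdots+z^{j-1})/(j+1)$ is nondecreasing and at least $1/(j+1)$ on $[0,1]$, and it solves the Stein equation
\[
\bigl(z(1-z)\beta(z)\bigr)'=\frac1{j+1}-z^j.
\]
Put $\beta_i=\beta(\pi_i)$ and $A=\sum_i(\beta_i-\bar\beta)(\pi_i-u_i)$.
Since $\sum_i(\beta_i-\bar\beta)D_iw=0$ and $\sum_i(1-2\pi_i)=-1$, we obtain
\begin{align*}
\sum_iD_i(\beta_i-\bar\beta)&=\sum_i\pi_i(1-\pi_i)\beta'(\pi_i)+\Cov_\omega(\beta_i,u_i),\\
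\sum_i(\beta_i-\bar\beta)D_iF&=jAF,\\
\sum_i(1-2u_i)(\beta_i-\bar\beta)&=\sum_i(1-2\pi_i)\beta_i+\bar\beta+2A.
\end{align*}
Applying \eqref{eq:ibp} to $f=(\beta_i-\bar\beta)F$ and summing over $i$ therefore gives
\[
\int F\sum_i\Bigl(\pi_i^j-\frac1{j+1}\Bigr)\,d\vec u=\int F\bigl(\bar\beta+\Cov_\omega(\beta_i,u_i)+(j+2)A\bigr)\,d\vec u.
\]
As $\bar\beta\ge1/(j+1)$, it remains to check that the last two terms are nonnegative.

For $i\ne l$, let $p_s=\PP(S-X_i-X_l=s)$.
Then $\tau(\pi_i-\pi_l)=(u_i-u_l)p_k$.
So the $\beta_i$ are ordered like the $u_i$, and $\Cov_\omega(\beta_i,u_i)\ge0$.
Next, consider
\[
\rho_i=\frac{u_i(1-\pi_i)}{\pi_i(1-u_i)}=\frac{\PP(S-X_i=k+1)}{\PP(S-X_i=k)}=\frac{(1-u_l)p_{k+1}+u_lp_k}{(1-u_l)p_k+u_lp_{k-1}}.
\]
The last expression is nondecreasing in $u_l$ because $p_k^2\ge p_{k-1}p_{k+1}$, and $\rho_l$ is the same function of $u_i$.
Hence the $\rho_i$ are ordered oppositely to the $u_i$.
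Since $\pi_i-u_i=\Lambda\omega_i(1-\rho_i)$, we get $A=-\Lambda\Cov_\omega(\beta_i,\rho_i)\ge0$.
This proves \eqref{eq:goal}.
\end{proof}

\subsection{Estimates uniform in the number of voters}
For uniform $\vec u\in(0,1)^n$ and $n\to\infty$, we have $\sigma^2/n\to1/6$ in probability, and $(k-\mu)/\sqrt{n/12}$ is asymptotically standard normal.
Also $E(m,n)-C(m,n)\le\binom m2\binom nk2^{-n}\to0$.
By \eqref{eq:BE} and \eqref{eq:E}, both $C(m,n)$ and $E(m,n)$ converge to the classical limit (see \cite{KR2005})
\begin{equation}\label{eq:limit}
C(m,\infty)=\frac m{\sqrt\pi}\int_{\mathbb R}\Phi(x)^{m-1}e^{-x^2}\,dx.
\end{equation}
Choose $z$ with $\Phi(z)=1-1/m$.
The mean of two independent standard normals has density $e^{-x^2}/\sqrt\pi$, and it exceeds $z$ with probability at least $m^{-2}$.
So $C(m,\infty)\ge m^{-1}(1-1/m)^{m-1}$, and Lemma~\ref{lem01} gives
\begin{equation}\label{eq:lower}
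E(m,n)\ge\frac1{em}\qquad\text{for all $m\ge2$ and even }n\ge2.
\end{equation}

Write
\[
Q=W_n,\qquad I(j)=\int(1-Q)^j\,d\vec u,\qquad q_m=\frac{6\log m}m.
\]
Then $E(m,n)=mI(m-1)$ and $I(j)\ge e^{-1}(j+1)^{-2}$.
Jensen's inequality gives $I(m)\ge I(m-2)^{m/(m-2)}$.
Consequently, for large $m$,
\begin{equation}\label{eq:easy}
I(m-2)\le2I(m),\qquad(1-q_m)^{m-2}\le m^{-5}.
\end{equation}

\begin{lemma}\label{lem02}
Let $m$ be large and $n\ge4$ even.
Let $K$ be the set of winners among $1,\ldots,m$, and let $m+1$ be a further label with independent scores.
Then
\begin{align*}
m^2\,\PP(1,2\in K)&\le m^{-1/4}E(m,n),\\
m^2\,\PP(1,2\in K\text{ and $m+1$ beats }1)&\le m^{-5/4}E(m,n).
\end{align*}
\end{lemma}

\begin{proof}
Let $V_n(q)$ be the volume of $\{W_n\le q\}$.
The function $W_4$ is at least the product of its three largest arguments.
Denoting the second and third largest by $x$ and $y$, we find
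\[
V_4(q)\le24\int_0^{q^{1/3}}y\int_y^{\sqrt{q/y}}\frac q{xy}\,dx\,dy=36\,q^{4/3}.
\]
By Lemma~\ref{lem01}, $I(j)\le\int e^{-jW_4}\,d\vec u\lesssim j^{-4/3}$.
Since $(1-q)^jV_n(q)\le I(j)$, the choice $j=\lfloor1/q\rfloor$ gives $V_n(q)\lesssim q^{4/3}$ for $q\le1/2$, uniformly in $n$.

Condition on the scores of $1$ and $2$, and let $q$ be the larger of their two values of $Q$.
Both labels are winners with probability at most $(1-q)^{m-2}$.
Independently, $m+1$ beats $1$ with probability at most $q$.
So the two probabilities in the lemma are bounded by
\[
2\int Q^s(1-Q)^{m-2}V_n(Q)\,d\vec u\lesssim q_m^{s+4/3}I(m-2)+m^{-5},
\]
with $s=0$ and $s=1$, respectively.
Now apply \eqref{eq:lower} and \eqref{eq:easy}.
\end{proof}

\section{Proof of Theorem~\ref{thm02}}\label{sec3}

Fix $n=2k\ge4$, so that $Q=\PP(S>k)$, and set
\[
t=k+1-\mu,\qquad\zeta=\frac{DQ}Q=\EE[S-\mu\mid S>k].
\]

\subsection{An inequality for adding one alternative}

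\begin{lemma}\label{lem03}
For every $m\ge1$,
\[
m\int Q(1-Q)^{m-1}\,d\vec u-I(m)\ge\int(1-Q)^m\,\frac{t-2}\zeta\,d\vec u.
\]
Moreover, $(t-2)/\zeta\ge-2/(1-Q)$ everywhere, and $\zeta\le t+\sigma$ when $t>0$.
\end{lemma}

\begin{proof}
We have $DQ=\Cov(S,\one_{S>k})\ge Q(1-Q)$ and also $DQ=\EE[(\mu-S)\one_{S\le k}]\ge(1-t)(1-Q)$.
Hence $\zeta\ge1-Q$ and $\zeta\ge(1-t)(1-Q)$.
Adding these gives $(t-2)/\zeta\ge-2/(1-Q)$.

Let $S_i=S-X_i$, so that $DQ=\sum_iu_i(1-u_i)\PP(S_i=k)$.
Write one factor $S-\mu$ as $\sum_i(X_i-u_i)$ and average over $X_i$ in the $i$-th term.
This gives
\[
\EE[(S-\mu)^2\one_{S>k}]=\sum_iu_i(1-u_i)\bigl(t\,\PP(S_i=k)+\PP(S_i>k)\bigr)\le t\,DQ+\sigma^2Q.
\]
By Cauchy--Schwarz, $\zeta^2\le t\zeta+\sigma^2$, so $\zeta\le t+\sigma$ for $t>0$.
By \eqref{eq:score} and $D\mu=\sigma^2$, the same estimate yields
\[
D\zeta=\EE[(S-\mu)^2\mid S>k]-\sigma^2-\zeta^2\le t\zeta-\zeta^2.
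\]
The function $f=(1-Q)^m/\zeta$ is regular and at most $1$.
Summing \eqref{eq:ibp} over $i$ and using $n-2\mu=2t-2$, we obtain
\[
m\int Q(1-Q)^{m-1}\,d\vec u=\int(1-Q)^m\Bigl(\frac{2t-2}\zeta-\frac{D\zeta}{\zeta^2}\Bigr)d\vec u.
\]
The expression in parentheses is at least $1+(t-2)/\zeta$.
\end{proof}

\subsection{Positivity for large $m$}

\begin{lemma}\label{lem04}
For large $m$ and every even $n\ge4$,
\[
m\int Q(1-Q)^{m-1}\,d\vec u-I(m)\ge\frac{I(m)}{50}.
\]
\end{lemma}

\begin{proof}
If $\sigma>\max(20,t)$, then \eqref{eq:BE} gives $Q\ge1-\Phi(1)-1/20>1/10$.
So $\sigma\le\max(20,t)$ wherever $Q\le q_m$.
Where in addition $t\ge5/2$, we have $\zeta\le9t$ and $t-2\ge t/5$, whence $(t-2)/\zeta\ge1/45$.
The region $Q>q_m$ contributes at most $m^{-5}=o(I(m))$ to $\int(1-Q)^{m-1}\,d\vec u$.
By Lemma~\ref{lem03}, it therefore suffices to prove that
\[
\Omega=\{Q\le q_m,\ t<5/2\}
\]
has volume $o(I(m))$.

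Let $\vec u\in\Omega$, so that $\sigma\le20$ and $\mu>k-3/2$.
Put $\Gamma=\{i:u_i\ge1/12\}$ and $\nu=\sum_{i\notin\Gamma}u_i$.
Then $\nu\le2\sigma^2\le800$.
Since $-\log u\le144\,u(1-u)$ for $u\ge1/12$, we also have $\prod_{i\in\Gamma}u_i\ge c_0$.

We claim that $\abs\Gamma\ge k-1$.
Otherwise $j=k+1-\abs\Gamma\ge3$ and $\nu\ge\mu-\abs\Gamma>j-5/2\ge j/6$.
In particular, $\nu\ge1/2$ and $j\le4800$.
The probability of exactly $j$ successes outside $\Gamma$ is at least
\[
\frac{(\nu-j/12)^j}{j!}\prod_{i\notin\Gamma}(1-u_i)\ge\frac{4^{-j}e^{-2\nu}}{j!}\ge c_1.
\]
Thus $Q\ge c_0c_1$, contradicting $Q\le q_m$ for large $m$.

The $k-1$ largest coordinates therefore have product at least $c_0$.
As $Q$ is at least the product of any $k+1$ coordinates, any two of the other $k+1$ coordinates have product at most $q=q_m/c_0$.
Integrating over the largest of these, and using $k\ge2$, we bound the volume of $\Omega$ by
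\[
\binom{2k}{k-1}(k+1)\int_0^1\min(y,q/y)^k\,dy\le4^k\Bigl(1+\frac{k+1}{k-1}\Bigr)q^{(k+1)/2}\le(4\sqrt q)^{k+1}.
\]
On the other hand, $Q\le1/m$ if all coordinates are at most $m^{-1/(k+1)}/4$.
Since $2k/(k+1)\le4(k+1)/9$, it follows that
\[
I(m)\ge\tfrac14\,16^{-k}m^{-2k/(k+1)}\ge(16\,m^{4/9})^{-(k+1)}.
\]
The ratio of the two bounds is $(64\,m^{4/9}\sqrt q)^{k+1}$, which tends to $0$ uniformly in $k$.
\end{proof}

\subsection{From the expectation to the probability}

\begin{proof}[Proof of Theorem~\ref{thm02}]
Add a label $m+1$ to the election.
A winner of the new election is either the new label or a member of $K$ that the new label does not beat.
The new label wins with probability $I(m)$.
Therefore,
\begin{align*}
C(m,n)-C(m+1,n)&\ge\PP(\abs K=1\text{ and $m+1$ beats the member of }K)-I(m)\\
&\ge m\int Q(1-Q)^{m-1}\,d\vec u-I(m)\\
&\qquad-m^2\,\PP(1,2\in K\text{ and $m+1$ beats }1).
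\end{align*}
By Lemmas~\ref{lem02} and~\ref{lem04} and \eqref{eq:easy}, there is an absolute $m_0$ such that, for $m\ge m_0$ and every even $n\ge4$, the right side is at least
\[
\Bigl(\frac1{100\,m}-m^{-5/4}\Bigr)E(m,n)\ge\frac{C(m,n)}{200\,m}.
\]

For each of the finitely many $m$ with $2\le m<m_0$, let $n\to\infty$.
With $g(y)=y^m(1-y)$, formula \eqref{eq:limit} and an integration by parts give
\[
C(m,\infty)-C(m+1,\infty)=\sqrt2\int_0^\infty\bigl(g(\Phi(x))-g(1-\Phi(x))\bigr)\,xe^{-x^2/2}\,dx.
\]
This is positive because $g(y)>g(1-y)$ for $1/2<y<1$.
The theorem follows for suitable $c$ and $L$.
\end{proof}

\section{Proof of Theorem~\ref{thm01}}\label{sec4}

\subsection{Decay of the expected number of winners}

\begin{lemma}\label{lem05}
For large $m$ and every even $n\ge4$,
\[
E(m,n)-E(m,n+2)\ge c_2\,n^{-3/2}E(m,n).
\]
\end{lemma}

\begin{proof}
In this proof we use $n+2$ Bernoulli variables, and $Q=W_{n+2}=\PP(S\ge k+2)$.
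Setting $u_{n+2}=1$ turns $Q$ into $W_{n+1}$.
Also $\sum_iu_i\partial_{u_i}Q=(k+2)\PP(S=k+2)$.
Integration by parts in $u_{n+2}$, followed by symmetrization, gives
\[
E(m,n+2)-C(m,n+1)=m(m-1)\frac{k+2}{2k+2}\int\PP(S=k+2)(1-Q)^{m-2}\,d\vec u.
\]

Suppose that $Q\le1/2$, and put $h=\PP(S=k+2)/Q$.
By log-concavity, $\PP(S=j)/\PP(S\ge j)$ is nondecreasing in $j$, so $\PP(S=j)\le h$ for $j\le k+2$.
By Chebyshev's inequality,
\[
\tfrac14\le\PP\bigl(S<k+2,\ \abs{S-\mu}<\sqrt{n+2}\bigr)\le3h\sqrt{n+2}.
\]
Thus $\PP(S=k+2)\ge Q/(12\sqrt{n+2})$ on $\{Q\le1/2\}$.

Lemma~\ref{lem04}, applied with $m-1$ and $n+2$, gives
\[
m(m-1)\int Q(1-Q)^{m-2}\,d\vec u\ge E(m,n+2).
\]
The region $Q>1/2$ contributes at most $m^22^{2-m}$ to the left side, which is less than $E(m,n+2)/2$ by \eqref{eq:lower}.
Hence
\[
E(m,n+2)-C(m,n+1)\ge\frac{E(m,n+2)}{48\sqrt{n+2}}.
\]
Lemma~\ref{lem01} now gives $E(m,n)\ge(1+cn^{-3/2})E(m,n+2)$, which implies the claim.
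\end{proof}

\subsection{Close contests}
Consider $N=n+1$ ballots, and let $M_{ab}$ be the number that put $a$ ahead of $b$ minus the number that put $b$ ahead of $a$.
Call the pair $ab$ \emph{close} if $\abs{M_{ab}}=1$.
Call $a$ a \emph{contender} if $M_{ba}\le1$ for all $b\ne a$.
We shall use the five graphs
\begin{gather*}
H_1=\{12\},\qquad H_2=\{12,13\},\qquad H_3=\{12,13,23\},\\
H_4=\{12,13,14\},\qquad H_5=\{12,13,24\}.
\end{gather*}
Let $v(H)$ and $\abs H$ be the numbers of vertices and edges of $H$.
Let $\mathcal B_H$ be the event that all pairs in $H$ are close, and let $\mathcal A_H$ be the event that, in addition, $1$ and $2$ are contenders.
For each of the six rankings $\kappa$ of $\{1,2,3\}$, let $N_\kappa$ count the ballots that induce $\kappa$, and put
\[
Z=1+N^{-1/2}\sum_\kappa\abs{N_\kappa-N/6}.
\]

We need Kolmogorov's lower exponential bound \cite[Lemma~8.1]{LT1991}.
For Bernoulli sums it states that, for every $\gamma>0$, there are $x_0,\varepsilon>0$, depending only on $\gamma$, such that
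\begin{equation}\label{eq:kolm}
\PP(S-\mu>x\sigma)\ge e^{-(1+\gamma)x^2/2}\qquad\text{whenever }x_0\le x\le\varepsilon\sigma.
\end{equation}

\begin{lemma}\label{lem06}
If $m$ is large and $N\ge m^{1/7}$, then, for each of the five graphs,
\[
\EE[Z\one_{\mathcal A_H}]\le N^{-\abs H/2}\,m^{-v(H)-6/5}.
\]
\end{lemma}

\begin{proof}
Put $Y_a=\sqrt{12/N}\sum_i(1/2-u_i^a)$ and $R_{ab}=M_{ab}/\sqrt{3N}$.
For distinct $a,b,b'$, direct calculation gives
\[
\EE Y_a^2=1,\qquad\EE R_{ab}^2=\EE[Y_aR_{ab}]=\tfrac13,\qquad\EE[R_{ab}R_{ab'}]=\tfrac19.
\]
Variables involving disjoint sets of labels are independent.
To each graph we attach a centered statistic $T$ with variance $s$:
\[
\begin{array}{c|c|c|c}
H&T&s&v(H)+6/5\\ \hline
H_1&Y_1+Y_2&2&3.2\\
H_2,\ H_3&Y_1+Y_2-R_{13}&5/3&4.2\\
H_4&Y_1+Y_2-\frac34(R_{13}+R_{14})&3/2&5.2\\
H_5&Y_1+Y_2-R_{13}-R_{24}&4/3&5.2
\end{array}
\]
We first show that, for $0\le\theta\le3\sqrt{\log m}$,
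\begin{equation}\label{eq:tilt}
\EE[Ze^{\theta T}\one_{\mathcal B_H}]\le N^{-\abs H/2}e^{s\theta^2/2}m^{o(1)}.
\end{equation}

We have $Z\le\sum_{\kappa,\pm}\exp(\pm N^{-1/2}(N_\kappa-N/6))$.
For each term, write
\[
\theta T\pm N^{-1/2}(N_\kappa-N/6)=\sum_{i=1}^N\eta_i,
\]
where the $\eta_i$ are independent, identically distributed, centered, and $O(\sqrt{\log m/N})$, and $\eta_i$ depends only on $u_i^1,\ldots,u_i^4$.
The term contributes $(\EE e^{\eta_1})^N\,\widetilde\PP(\mathcal B_H)$, where $\widetilde\PP$ reweights the $i$-th ballot by $e^{\eta_i}/\EE e^{\eta_i}$.
Taylor's formula gives
\[
N\log\EE e^{\eta_1}=s\theta^2/2+O(\sqrt{\log m}).
\]
Under $\widetilde\PP$, the ballots are still independent and identically distributed, and each ranking of $\{1,2,3,4\}$ has probability at least $1/48$.
For each pair in $H$, there are two rankings that differ only on that pair.
So the characteristic function $\chi$ of the vector in $\{0,1\}^H$ recording one ballot satisfies
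\[
\abs{\chi(\vec\vartheta)}^2\le1-c\sum_{p\in H}(1-\cos\vartheta_p).
\]
Fourier inversion gives $\widetilde\PP(\mathcal B_H)\lesssim N^{-\abs H/2}$, and \eqref{eq:tilt} follows.

Let $y=1.98\sqrt{\log m}$.
We split $\mathcal A_H$ into three parts.

First suppose that $Y_1,Y_2\ge y$.
On $\mathcal B_H$ we then have $T\ge2y-2N^{-1/2}$.
By \eqref{eq:tilt} with $\theta=2y/s$, this part contributes at most
\[
N^{-\abs H/2}\,m^{-2(1.98)^2/s+o(1)}.
\]
In the four rows of the table, $2(1.98)^2/s$ exceeds $3.9$, $4.7$, $5.22$, and $5.8$, respectively.
Each of these is larger than the entry in the last column.

Next suppose that $\sigma^2(\vec u^a)<0.99N/6$ for some $a\in\{1,2\}$.
By Hoeffding's inequality, this part contributes $O(\sqrt Ne^{-cN})$, which is negligible since $m\le N^7$.

In the remaining part, some $a\in\{1,2\}$ has $Y_a<y$ and $\sigma^2(\vec u^a)\ge0.99N/6$.
For this score vector,
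\[
\frac{N+3}2-\mu\le\frac32+y\sqrt{N/12}\le\sigma\sqrt{1.99\log m}.
\]
Condition on the scores of the labels $1,\ldots,4$.
By \eqref{eq:kolm}, each label $b\ge5$ independently has $M_{ba}\ge3$ with probability at least $m^{-0.999}$.
So $a$ is a contender with conditional probability at most $(1-m^{-0.999})^{m-4}\le m^{-7}$.
By \eqref{eq:tilt} with $\theta=0$, this part contributes at most $N^{-\abs H/2}m^{-7+o(1)}$.
\end{proof}

\subsection{Large $m$}

\begin{lemma}\label{lem07}
For large $m$ and every even $n\ge4$,
\[
C(m,n)-C(m,n+2)\ge\tfrac12c_2\,n^{-3/2}E(m,n).
\]
\end{lemma}

\begin{proof}
Let $B_j(n)=\EE\binom{\abs K}j$ in the election with $n$ voters.
If $n<m^{1/7}$, then Bonferroni's inequality and Lemmas~\ref{lem02} and~\ref{lem05} give
\[
C(m,n)-C(m,n+2)\ge E(m,n)-B_2(n)-E(m,n+2)\ge(c_2n^{-3/2}-m^{-1/4})E(m,n).
\]
This suffices, since $n^{-3/2}>m^{-3/14}$ and $3/14<1/4$.

Now let $n\ge m^{1/7}$.
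Using one more Bonferroni term, we have
\begin{multline}\label{eq:bonf}
C(m,n)-C(m,n+2)\\
\ge E(m,n)-E(m,n+2)-\bigl(B_2(n)-B_2(n+2)+B_3(n+2)\bigr).
\end{multline}
Start from $N=n+1$ ballots.
Deleting one of them at random gives an election with $n$ voters, and adding an independent ballot gives one with $n+2$ voters.
In both elections every winner was a contender, and any two contenders form a close pair.
In particular, $B_3(n+2)\le m^3\PP(\mathcal A_{H_3})$.

Given the $N$ ballots, let $\alpha^-$ and $\alpha^+$ be the probabilities that $1,2\in K$ after the deletion and after the addition.
Both vanish unless $1$ and $2$ are contenders, so assume that they are.
They both win after the addition exactly when the new ballot puts $a$ ahead of $b$ for all $a\in\{1,2\}$ and all $b$ with $M_{ba}=1$.
They both win after the deletion exactly when the reverse of the deleted ballot meets the same condition.
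We distinguish cases by the number of close pairs that meet $\{1,2\}$.
\begin{itemize}
\item If $12$ is the only one, then $\alpha^--\alpha^+=\frac{k+1}N-\frac12=\frac1{2N}$.
\item If there are exactly two, we may relabel so that they form $H_2$.
The condition then depends only on the ranking of $\{1,2,3\}$, so $\abs{\alpha^--\alpha^+}\le N^{-1/2}Z$.
\item If there are at least three, they contain $H_3$, $H_4$, or $H_5$ after a relabeling that preserves the set $\{1,2\}$.
Here we use $\abs{\alpha^--\alpha^+}\le1$.
\end{itemize}
Since $B_2(n)-B_2(n+2)=\binom m2\EE[\alpha^--\alpha^+]$, summing over the relabelings and applying Lemma~\ref{lem06} gives
\begin{align*}
B_2(n)-B_2(n+2)+B_3(n+2)&\lesssim\sum_{j=1}^5m^{v(H_j)}N^{-(3-\abs{H_j})/2}\,\EE[Z\one_{\mathcal A_{H_j}}]\\
&\lesssim n^{-3/2}m^{-6/5}.
\end{align*}
By \eqref{eq:lower}, this bound is $o(1)\,n^{-3/2}E(m,n)$.
The lemma follows from \eqref{eq:bonf} and Lemma~\ref{lem05}.
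\end{proof}

\subsection{Fixed $m$}

\begin{lemma}\label{lem08}
For each $m\ge3$ there is $a_1>0$ such that, as $k\to\infty$,
\begin{equation}\label{eq:fixed}
C(m,2k)-C(m,2k+2)=\tfrac12a_1k^{-3/2}+O_m(k^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Put $d=\binom m2$ and $h=k^{-1/2}$.
For $2k$ ballots, the vector $\vec Y=(M_{ab}/2)_{a<b}\in\mathbb Z^d$ is a sum of $k$ independent, identically distributed, bounded, symmetric vectors, one for each pair of ballots.
A summand equals $0$ when its two ballots are opposite.
It can also equal any unit vector, when they are opposite except for one adjacent pair.
Hence its minimal lattice is $\mathbb Z^d$.
The local Edgeworth expansion for lattice vectors \cite[Section~22]{BR1976}, in which the odd terms vanish by symmetry, states that
\[
\sum_{\vec y\in\mathbb Z^d}\bigl\lvert\PP(\vec Y=\vec y)-h^d(\varphi+h^2\varphi_1)(h\vec y)\bigr\rvert=O_m(h^4).
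\]
Here $\varphi$ is a nondegenerate Gaussian density, and $\varphi_1$ is a polynomial multiple of $\varphi$.

We have $\one_{K\ne\emptyset}=F(\vec Y)$, where $F\colon\mathbb R^d\to\{0,1\}$ depends only on which coordinates are negative, zero, or positive.
For a Schwartz function $f$, the Euler--Maclaurin formula reads
\[
h\sum_{j\ge1}f(\pm hj)=\int_0^\infty f(\pm x)\,dx-\frac h2f(0)\mp\frac{h^2}{12}f'(0)+O(h^4),
\]
with the error controlled by a Schwartz seminorm of $f$.
Applying it coordinate by coordinate on each of the $3^d$ sign cells, we obtain
\[
C(m,2k)=a_0+a_1h+a_2h^2+a_3h^3+O_m(h^4),
\]
where the $a_j$ depend only on $m$, and
\[
a_1=\sum_{p=1}^d\int_{\{x_p=0\}}\Bigl(F(\vec x)-\frac{F(\vec x+\vec e_p)+F(\vec x-\vec e_p)}2\Bigr)\varphi(\vec x)\,d\vec x,
\]
with $\vec e_p$ the $p$-th unit vector.
Breaking a tie cannot create a winner, so the integrand is nonnegative.
It is positive on the open part of a hyperplane where $1$ and $2$ are tied, $2$ beats $3$, $3$ beats $1$, and these three beat all other labels.
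Thus $a_1>0$, and \eqref{eq:fixed} follows by subtraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm01}]
Since $C(m,n)\le E(m,n)$, Lemma~\ref{lem07} covers all even $n\ge4$ once $m$ exceeds an absolute constant.
Lemma~\ref{lem08} covers all large even $n$ for each of the finitely many remaining $m\ge3$.
\end{proof}

\section{Proof of Theorem~\ref{thm03}}\label{sec5}

Among three labels, there is no winner exactly when the relation ``beats'' is a cycle.

\subsection{Adding two voters}
As in Lemma~\ref{lem07}, start from $N=2k+1\ge5$ ballots and either add or delete one.
A cycle in the resulting election was already present.
So condition on the margins, with $M_{12},M_{23},M_{31}>0$; the other orientation is symmetric.
Let $\gamma^+$ and $\gamma^-$ be the probabilities that the cycle survives the addition and the deletion.

If no pair is close, both equal $1$, and if all three are close, both equal $0$.
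If exactly one is close, then $\gamma^+=1/2>k/N=\gamma^-$.

Suppose that exactly two are close, say $M_{12}=M_{23}=1$ and $M_{31}=2q-1$ with $q\ge2$.
Let $j_1,j_2,j_3$ count the ballots $321$, $213$, $132$.
Their reverses occur $j_1+1$, $j_2+q$, $j_3+q$ times, so
\[
N=2(j_1+j_2+j_3)+2q+1.
\]
Here $\gamma^+=1/6$ and $\gamma^-=\EE j_1/N$.
Given $j_3$, the sum $J=j_1+j_2$ is fixed, and the law of $j_1$ is proportional to
\[
\frac1{j_1!\,(j_1+1)!\,(J-j_1)!\,(J-j_1+q)!}\ \propto\ \binom{J+q}{j_1}\binom{J+1}{J-j_1}.
\]
This hypergeometric law has mean $J(J+q)/(2J+q+1)$.
Therefore
\[
\EE[j_1-j_2\mid j_3]=\frac{J(q-1)}{2J+q+1}\le\frac{q-1}2.
\]
Likewise $\EE[j_1-j_3]\le(q-1)/2$.
It follows that $6\,\EE j_1\le N-3$, and so $\gamma^-<\gamma^+$.

The margins $(1,1,3)$ have positive probability for odd $N\ge5$.
Hence $C(3,n)>C(3,n+2)$.

\subsection{Adding one alternative}
Take four labels, and let $\mathcal Z_a$ be the event that the three labels other than $a$ form a cycle.
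Put $\chi_a=0$ if $a$ is unbeaten, $\chi_a=1$ if $a$ is beaten and beats nobody, and $\chi_a=1/2$ otherwise.
Four labels contain at most two cyclic triples, and a label that beats nobody lies in none.
Thus
\[
\sum_a\chi_a\one_{\mathcal Z_a}\le\one_{K=\emptyset}.
\]
Reversing all ballots preserves $\mathcal Z_a$, and it replaces $\chi_a$ by $1-\chi_a$ unless $a$ is tied with all its rivals.
Consequently,
\[
1-C(4,n)\ge2\,\PP(\mathcal Z_4\text{ holds and $4$ is not tied with }1).
\]
Given the rankings of $\{1,2,3\}$, the votes for $4$ against $1$ are $n\ge4$ independent Bernoulli variables with means in $[1/4,3/4]$.
By Fourier inversion, a tie has conditional probability at most
\[
\frac1{2\pi}\int_{-\pi}^\pi\Bigl(\frac58+\frac38\cos\vartheta\Bigr)^2d\vartheta=\frac{59}{128}.
\]
So $1-C(4,n)\ge\frac{69}{64}(1-C(3,n))$.
The example in the introduction, padded with pairs of opposite ballots, shows that $C(4,n)<1$.
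These two facts give $C(3,n)>C(4,n)$.
\qed

\section{Proof of Theorem~\ref{thm04}}\label{sec6}

Now $n\ge2$ may have either parity.
We use independent standard exponential scores, with a higher score meaning a better rank, and write $\abs{\vec x}=\sum_ix_i$.
Let $G(\vec x)$ be the probability that a label with scores $\vec x$ is ahead of a given rival on at least $r$ ballots.
Since $r>n/2$, at most one label achieves this against all rivals.
So $P_r(m,n)=m\,\EE G^{m-1}$, and
\begin{equation}\label{eq:Pdiff}
P_r(m,n)-P_r(m+1,n)=m\,\EE[G^{m-1}(1-G)]-\EE G^m.
\end{equation}

Let $\Sigma_i(\vec x)$ be the set of $\vec y\in(0,\infty)^n$ such that $y_i=x_i$ and $y_j<x_j$ for exactly $r-1$ indices $j$.
Let $\nu_{\vec x}$ be the measure on $\bigcup_i\Sigma_i(\vec x)$ equal to $x_ie^{-\abs{\vec y}}\prod_{j\ne i}dy_j$ on $\Sigma_i(\vec x)$.
Its total mass is $\sum_ix_i\partial_iG(\vec x)$.
Define the strictly decreasing function
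\[
\psi(s)=\int_1^\infty\lambda^{n-1}e^{-(\lambda-1)s}\,d\lambda,\qquad s>0.
\]
Writing $G(\vec x)^m=\int_0^1\frac d{d\lambda}G(\lambda\vec x)^m\,d\lambda$ and rescaling $\vec x$, we find
\[
\EE G^m=m\iint G(\vec x)^{m-1}\psi(\abs{\vec x})\,d\nu_{\vec x}(\vec y)\,e^{-\abs{\vec x}}d\vec x.
\]
Next, a rival with scores $\vec y'$ holds $\vec x$ to fewer than $r$ votes precisely when the $r$-th smallest of the ratios $y_j'/x_j$, say $\lambda$, exceeds $1$, apart from a null set.
Then $\vec y'=\lambda\vec y$ with $\vec y\in\Sigma_i(\vec x)$ for some $i$, and the Jacobian of this substitution is $x_i\lambda^{n-1}$.
Hence
\[
1-G(\vec x)=\int\psi(\abs{\vec y})\,d\nu_{\vec x}(\vec y).
\]
Both terms on the right of \eqref{eq:Pdiff} are finite, so their difference equals
\begin{equation}\label{eq:verge}
m\iint G(\vec x)^{m-1}\bigl(\psi(\abs{\vec y})-\psi(\abs{\vec x})\bigr)\,d\nu_{\vec x}(\vec y)\,e^{-\abs{\vec x}}d\vec x.
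\end{equation}

In this integral, fix $i$, the set $B=\{j:y_j<x_j\}$, and the coordinatewise minimum $\vec z$ of $\vec x$ and $\vec y$.
The measure has density $z_ie^{-2\abs{\vec z}}\prod_{j\ne i}e^{-\abs{x_j-y_j}}$.
So, conditionally, $\vec x$ is obtained from $\vec z$ by adding independent standard exponentials in the $r-1\ge1$ coordinates of $B$.
Independently, $\vec y$ is obtained by adding such variables in the other $n-r$ coordinates different from $i$.
Write $\EE'$ for the conditional expectation.
Since $r-1\ge n-r$, we have $\EE'\psi(\abs{\vec x})\le\EE'\psi(\abs{\vec y})$.

In each of the variables added to form $\vec x$, the function $G(\vec x)^{m-1}$ is strictly increasing and $\psi(\abs{\vec x})$ is strictly decreasing.
Harris's inequality \cite{Harris1960} says that an increasing and a decreasing function of independent variables have nonpositive covariance.
Here the covariance is strictly negative, as one sees by first conditioning on all the variables but one.
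Therefore,
\[
\EE'[G(\vec x)^{m-1}\psi(\abs{\vec x})]<\EE'[G(\vec x)^{m-1}]\,\EE'\psi(\abs{\vec x})\le\EE'[G(\vec x)^{m-1}\psi(\abs{\vec y})].
\]
So \eqref{eq:verge} is positive, and $P_r(m,n)>P_r(m+1,n)$.
\qed

\section*{Use of AI tools}
This paper was written by a large language model.
None of the proofs relies on a computer calculation.

\end{document}
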